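\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\widetilde}

\begin{document}
\title[Convergence of pluricanonical measures]{Convergence of $p$-adic pluricanonical measures without semistable reduction}
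\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pluricanonical form on a smooth and proper variety $X$ over a non-archimedean local field $K$ defines a measure on $X(K')$ for each finite extension $K'/K$. Jonsson and Nicaise proved that these measures, suitably normalized, converge on the Berkovich space of $X$ if $X$ has a log smooth model. We prove the convergence for every $X$, in mixed and in equal characteristic, with an error term. The limit is the Lebesgue measure on the locus where Temkin's K\"ahler seminorm of the form is maximal. We show that this locus is always a compact rational polyhedron.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a non-archimedean local field whose residue field has characteristic $p$ and cardinality $q$. We give a uniformizer the absolute value $1/q$, and we write $C$ for the completion of an algebraic closure $K^a$. Let $X$ be a smooth and proper $K$-scheme of pure dimension $n\geq1$, and let $\theta$ be an $m$-canonical form that is non-zero on each connected component. For a finite extension $K'\subset K^a$, let $m_{K'}$ be the image on $X^{\an}$ of the measure $|\theta\otimes_KK'|$ on $X(K')$. In local coordinates, the measure of $g\,(dz)^{\otimes m}$ is $|g|^{[K':K]/m}$ times the Haar measure that gives mass one to the unit polydisc.

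Jonsson and Nicaise~\cite{JN} determined the asymptotics of $m_{K'}$, as $K'$ increases to $K^a$, when $X$ has a log smooth model. Their result also covers varieties that acquire such a model over a finite extension. Whether all varieties do is the semistable reduction problem, which is open already for surfaces. In \cite[\S8]{JN} they ask for a convergence theorem that does not presuppose a good model. We prove such a theorem here.

Let $\|\theta\|$ be Temkin's K\"ahler seminorm~\cite{Te}. It is an upper semicontinuous function on $X_C^{\an}$. We write its maximum as $q^{-w}$, and we denote by $S(X,\theta)$ the set where the maximum is reached.

\begin{theorem*}
For every pair $(X,\theta)$ as above, the following statements hold.
\begin{enumerate}
\item The number $w$ is rational, and $S(X,\theta)$ is a non-empty compact rational polyhedron with a canonical piecewise integral affine structure.
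\item Let $d=\dim S(X,\theta)$, and let $\lambda$ be the image on $X^{\an}$ of the $d$-dimensional integral Lebesgue measure on $S(X,\theta)$. As $K'$ increases to $K^a$, the measures
$$\mu_{K'}=\frac{q^{w[K':K]}}{e(K'/K)^d}\,m_{K'}$$
converge weakly to $\lambda$.
\item There is a finite extension $K_0/K$ such that, for every semialgebraic subset $A$ of $X^{\an}$ and all $K'\supset K_0$,
$$\mu_{K'}(A)=\lambda(A)+O_A\bigl(e(K'/K)^{-1}+q^{-f(K'/K)/\max(2,m)}\bigr).$$
\end{enumerate}
\end{theorem*}

Here $e$ and $f$ denote the ramification index and the residue degree. A set is semialgebraic if it is defined, on affine charts, by a Boolean combination of inequalities $|g|\leq|h|$ between regular functions. The theorem combines Theorems~\ref{thm:skel} and~\ref{thm:conv}. We add two remarks.

First, the measure $\lambda$ is non-zero, so it determines the exponents $w$ and $d$. If $X$ has a log smooth model, then $w$, $d$ and $\lambda$ therefore agree with the minimal weight, the dimension of the Kontsevich--Soibelman skeleton and the stable Lebesgue measure of~\cite{JN}. The unramified half of the Main Theorem of~\cite{JN} is already unconditional, and we do not discuss it.

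Second, our substitute for a model is a statement about single valuations: \emph{every positive local maximum of $\|\theta\|$ is an Abhyankar point} (Corollary~\ref{cor:abh}). Abhyankar valuations have good local coordinates in every characteristic. A compactness argument then covers $X$ by finitely many sets on which points can be counted.

\subsection*{Example: a wild elliptic curve}
For $p=2$ there are elliptic curves of type $I_r^*$, $r>0$, with potentially good reduction. Their Kontsevich--Soibelman skeleton is an interval \cite[\S4]{JN}. The set $S(X,\theta)$ is the single point defined by the smooth model over $C$, so that $d=0$ and $\lambda$ is a Dirac measure. Thus the skeleton over $K$ has to be replaced by $S(X,\theta)$ once the log smooth model is dropped.

\subsection*{Related results}
\subsubsection*{Skeleta and volume forms}
The convergence theorem of~\cite{JN} is an analog of a result of Boucksom and Jonsson for complex degenerations~\cite{BJ}. The weight function is due to Musta\c{t}\u{a} and Nicaise~\cite{MN}. Temkin proved that $S(X,\theta)$ is a polyhedron when there is a semistable model, and over fields of residue characteristic zero \cite[Theorems 8.2.4 and 8.2.9]{Te}. We use Ducros' theorem on preimages of toric skeleta~\cite{Du} and the description of Abhyankar valuations by Knaf and Kuhlmann~\cite{KK}. The counting in Section~\ref{sec:conv} follows the pattern of~\cite{JN}, with cells in the spirit of Hrushovski and Kazhdan~\cite{HK} in place of strata.

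\subsubsection*{Traces and Green functions}
Canton measured log discrepancies in characteristic $p$ by norms of Cartier operators~\cite{Ca}. We use Tate's normalized traces~\cite{Ta} in the same way; see~\cite{He} for such traces on general valued fields. The sets $U_\eps$ in Section~\ref{sec:trace} are sublevel sets of a Siciak--Zaharjuta extremal function. The passage from integrality to piecewise linearity in Section~\ref{sec:den} is close to an argument of Kedlaya and Tynan~\cite{KT}.

\subsubsection*{Additive polynomials}
Kuhlmann discovered that a defectless field need not have best approximations by values of additive polynomials~\cite{Ku}. Section~\ref{sec:imm} excludes this phenomenon for the fields that we need.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:trace} we express weights by normalized traces. This is used in Section~\ref{sec:den} to bound the denominators of minimal weights in terms of degrees. Section~\ref{sec:imm} studies base change to a maximal immediate extension. Section~\ref{sec:max} combines these two results to show that local maxima are Abhyankar. The Main Theorem is proved in Sections~\ref{sec:skel} and~\ref{sec:conv}.

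\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and conventions}
Valued fields are real-valued and have residue characteristic $p$. Valuations of arbitrary rank are called Krull valuations. For a normed space or algebra $V$, we write $V^\circ$ for the closed unit ball and $\red V$ for its quotient by the open unit ball. For a tuple $z$ we write $dz=dz_1\wedge\dots\wedge dz_n$, and likewise $d\log z$. We freely use quantifier elimination and model completeness for non-trivially valued algebraically closed fields.

A valued field is \emph{full} if it contains a local field, and an algebraically closed subfield with value group $\R_{>0}$. In Sections~\ref{sec:trace}--\ref{sec:max}, the letters $K$, $X$, $n$ and $m$ are not tied to the introduction.

\subsection{The K\"ahler seminorm}
A \emph{bounded derivation} of a valued field $L$ is a derivation $\partial$ from $L$ to a valued extension such that $|\partial g|\leq|g|$ for all $g$. Taking $p$-power roots shows that $\partial$ kills every algebraically closed subfield. For an $r$-form $\omega$ over $L$, we set
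$$\|\omega\|_L=\sup|\omega(\partial_1,\dots,\partial_r)|,$$
where the $\partial_i$ are bounded derivations. This number cannot increase when $L$ is extended. It is unchanged by completion and by unramified extensions.

Let $X$ be smooth of dimension $n$ over an algebraically closed complete field, and let $x\in X^{\an}$. For $\theta=g\omega^{\otimes m}$ we put $\|\theta\|_x=|g(x)|^{1/m}\|\omega\|_{\cH(x)}$. By the Hahn--Banach theorem, this is the $m$-th root of the seminorm in \cite[\S6.1]{Te}. It is upper semicontinuous and vanishes at points lying on a hypersurface. At a valuation $x$ of the function field,
\begin{equation}\label{eq:inf}
\|\theta\|_x=\inf_f\,\bigl|\theta/(d\log f)^{\otimes m}\bigr|(x)^{1/m},
\end{equation}
where $f$ runs over the separating transcendence bases. On a torus we have $\|d\log z\|_x\leq1$, with equality exactly at the monomial points \cite[\S8.2]{Te}.

\begin{lemma}\label{lem:lift}
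Let $L$ be full, and let $\U\supset L$ be spherically complete.
\begin{enumerate}
\item Every derivation $\red L\to\red\U$ lifts to a bounded derivation $L\to\U$. In particular, $\|dg\|_L=1$ if the residues of $g_1,\dots,g_r\in L^\circ$ are $p$-independent.
\item Any bounded derivations $\partial_1,\dots,\partial_r\colon L\to\U$ are the linear terms of a homomorphism $\Phi\colon L\to\U[[t_1,\dots,t_r]]$ whose constant term is the inclusion, such that all coefficients of $\Phi(g)$ have absolute value at most $|g|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_0\subset L$ be algebraically closed with value group $\R_{>0}$. The cotangent complex of $L^\circ/C_0^\circ$ is a flat module in degree zero \cite[Theorems 6.5.8 and 6.5.20]{GR}. The ring $\U^\circ$ and its maximal ideal are linearly compact, hence pure-injective, so the obstruction groups to both lifting problems vanish. Extend the lifts from $L^\circ$ to $L$ by $C_0$-linearity.
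\end{proof}

\subsection{Weights}
Let $k$ be a complete discretely valued field. Let $x$ be a divisorial point of a smooth $k$-variety, with valuation ring $O$ in the function field. The \emph{weight norm} $\|\cdot\|^{\wt}_x$ gives norm one to a generator of $\varpi_k\varpi_O^{-1}\omega_{O/k^\circ}$, where $\varpi_k$ and $\varpi_O$ are uniformizers. It is the multiplicative form of the weight function in \cite{MN,JN}. We need the following standard properties.
\begin{enumerate}
\item[(W1)] Its values lie in $|\cH(x)|$. It is multiplicative in towers, and it does not increase under pullback by a generically \'etale map.
\item[(W2)] For a finite extension of function fields, the trace on canonical forms has operator norm one, if the source carries the maximum of the weight norms above $x$. This restates finite duality.
\item[(W3)] On the affine line, $\|dz\|_x^{\wt}\leq|z(x)|$, with equality exactly at monomial points. This follows from the formula for the blow-up of a regular surface.
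\item[(W4)] If $k$ is a local field, then $\|\omega\|^{\wt}_x$ is at most the K\"ahler seminorm computed with $k$-linear derivations. Equality holds if $\cH(x)/k$ has ramification index one \cite[Theorem 8.3.3]{Te}.
\end{enumerate}

\subsection{Discoids}\label{ss:disc}
Keep the field $k$. For a monic irreducible polynomial $\phi\in k[z]$, the discoid $\{|\phi|\leq\E^\rho\}$ has a unique Shilov point $b(\phi,\rho)$. Every divisorial point is of this form, and we may choose $\phi$ of least degree $D$ among the polynomials with a root $\alpha$ in the discoid. We then call $\phi$ a \emph{key polynomial}.

Let $\rho_\phi$ be the minimum of $\log|\phi(\alpha')|$ over the algebraic elements $\alpha'$ of degree less than $D$, with $\rho_\phi=\infty$ if $D=1$. For $\rho\leq\rho_\phi$ and $\deg g_i<D$, we have
\begin{equation}\label{eq:key}
\Bigl|\sum g_i\phi^i\Bigr|(b(\phi,\rho))=\max_i|g_i(\alpha)|\E^{i\rho}
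\end{equation}
by \cite[Theorem 2.1]{APZ}. The point $b(\phi,\rho_\phi)$ has a key polynomial of smaller degree. Hence the path from a divisorial point to infinity is a finite union of segments on which \eqref{eq:key} applies.

\section{Normalized traces}\label{sec:trace}
\subsection{The norm of the trace}
Let $K$ be a local field with separable closure $K^s$. Put $R=K[z_1,\dots,z_N]$ and $R_\infty=K^s[z_1^{1/p^\infty},\dots,z_N^{1/p^\infty}]$. For a $K$-linear map $\tau\colon K^s\to K$ of norm at most one, define an $R$-linear map $T_\tau\colon R_\infty\to R$ by $T_\tau(az^\alpha)=\tau(a)z^\alpha$ if $\alpha\in\Z^N$, and $T_\tau(az^\alpha)=0$ otherwise.

A subset $U$ of $\A_K^{N,\an}$ is \emph{rationally convex} if it is an intersection of rational subdomains of a closed polydisc. Single points are examples. Let $\cO(U)$ be the localization of $R$ at the polynomials without zeros on $U$. Let $A(U)$ and $A_\infty(U)$ be the completions of $\cO(U)$ and $\cO(U)\otimes_RR_\infty$ for the supremum norms $\|\cdot\|_U$ on $U$ and on its preimage. We set
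$$\kappa(U)=\log\sup_\tau\|T_\tau\|_U.$$

\begin{lemma}\label{lem:cut}
Let $U$ be rationally convex and non-empty, with $\kappa(U)<\infty$. Let $g\in A(U)$ and $0<r\leq\|g\|_U$. If $U'$ is $U\cap\{|g|\leq r\}$ or $U\cap\{|g|\geq r\}$, then
$$\kappa(U')\leq\kappa(U)+\log(\|g\|_U/r).$$
\end{lemma}
\begin{proof}
Upper bounds for $\kappa$ pass to decreasing intersections, so we may assume that $r=|a|$ with $a\in K^s$. The algebra $A_\infty(U)$ is a completed filtered colimit of rational localizations of a perfectoid polydisc, hence perfectoid. Its rational localizations are perfectoid \cite[Theorem 6.3]{Sch}, and in particular uniform. So $A_\infty(U')$ is one of these localizations, and $T_\tau$ is bounded on it.

By the approximation lemma \cite[Corollary 6.7]{Sch}, there are $\delta<1$ and an element $g^\sharp\in A_\infty(U)$ with compatible $p$-power roots such that $|g-g^\sharp|\leq\delta\max(|g|,r)$ everywhere. By \cite[Lemma 6.4]{Sch}, every $F$ with $\|F\|_{U'}<1$ is a limit of $A_\infty(U)^\circ$-linear combinations of the powers $(g^\sharp/a)^\alpha$ with $\alpha\in\Z[1/p]$. Here $\alpha\geq0$ in the first case and $\alpha\leq0$ in the second.

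Replace each such power by $(g/a)^{\lfloor\alpha\rfloor}(g^\sharp/a)^{\alpha-\lfloor\alpha\rfloor}$. Up to an error of norm at most $\delta$, this gives $F=\sum F_i(g/a)^i$ with $\|F_i\|_U\leq\|g\|_U/r$ and $\|(g/a)^i\|_{U'}\leq1$. Therefore
$$\|T_\tau\|_{U'}\leq\max\bigl(\E^{\kappa(U)}\|g\|_U/r,\ \delta\|T_\tau\|_{U'}\bigr).\qedhere$$
\end{proof}

In particular, $\kappa$ does not increase when we pass to the set where a function attains its maximum. Taking decreasing intersections, we see that it does not increase when we pass to any of the following subsets.
\begin{enumerate}
\item[(P1)] An open and closed subset. Such a subset is cut out by an idempotent \cite[\S7.4]{Be1}.
\item[(P2)] The fiber over $b'$, if $U$ maps to an affinoid subset of a projective line with unique Shilov point $b'$, and the image contains $b'$.
\item[(P3)] A suitable single point of $U$. This follows from Zorn's lemma.
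\end{enumerate}
The function $x\mapsto\kappa(x)$ is lower semicontinuous, because $\|F\|_{\{x\}}$ is continuous in $x$ for each $F\in R_\infty$.

For a divisorial point $x$ we put $v(x)=\log\|dz\|_x^{\wt}$. Let $\B$ be the open unit polydisc centered at $(1,\dots,1)$. Any bounded set can be moved into $\B$ by a change of coordinates $z\mapsto1+az$ with $a\in K^\times$, and this only adds a constant to $v$.

\begin{lemma}\label{lem:wt}
If $x\in\B$ is divisorial, then $\kappa(x)=-v(x)$.
\end{lemma}
\begin{proof}
Let $l/K$ be finite and separable, let $z'=z^{1/p^j}$, and let $\tau\in\mathrm{Hom}_K(l,K)=\omega_{l/K}$ have norm one. By (W2), its weight norm is one. We have $T_\tau(F)\,d\log z=\mathrm{Tr}(F\,d\log z'\otimes\tau)$. By (W1) and (W2), the norm of $T_\tau$ on $l(z')$ is
$$\E^{-v(x)}\max_{x'}\|d\log z'\|^{\wt}_{x'},$$
where $x'$ lies above $x$ and weights are taken over $l$. The maximum is at most one by (W3). We must show that it comes arbitrarily close to one.

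Let $\bar x$ be a point above $x$ over the completion of $K^s$. Multiply it by the generic point of $\{|t_i-1|\leq r\}$. This gives a path $\bar x_r$. For small $r$ the path stays in the finite preimage of the Gauss point under a suitable rational map, so it is constant. The same argument, applied to the $p$-th power map, shows that a point above $\bar x$ with coordinates $z'$ is invariant with radius $r_j$, where $r_0=r$ and $r_{j+1}=\min(r_j/|p|,r_j^{1/p})$. At that point $z_i'\partial/\partial z_i'$ has norm at most $1/r_j$, so $\|d\log z'\|\geq r_j^N$. For large $l$, its image $x'$ has ramification index one over $l$, by the stability theorem \cite[\S3]{KK}. We conclude by (W4), since $r_j\to1$.
\end{proof}

\subsection{Sublevel sets of Green functions}\label{ss:green}
Write the coordinates as $(u,z_1,\dots,z_n)$. Let $b$ be a divisorial point of the $u$-space, and put $k=\cH(b)$. Let $x\in\B$ lie above $b$, with $\kappa(x)<\infty$. Use homogeneous coordinates $Z_0,\dots,Z_n$ on the fiber. Let $h$ be either $Z_0$ or the homogenization of a non-constant polynomial in $k[z_1]$ that does not vanish at $x$. Let $V_l$ be the $k$-space of quotients $F/h^l$, with $F$ a form of degree $l\deg h$. For $\eps\geq0$ we set
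$$U_\eps=\{y\in\Pro_k^{n,\an}\ :\ h(y)\neq0,\ \ |G(y)|\leq\E^{l\eps}|G(x)|\text{ for all $l$ and all }G\in V_l\}.$$
This is the spectrum of the algebra $\bigcup V_l$ for the seminorm
\begin{equation}\label{eq:norm}
\|G\|_\eps=\inf\Bigl\{\max_i\E^{l_i\eps}|G_i(x)|\ :\ G=\sum G_i,\ G_i\in V_{l_i}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:green}
The set $U_\eps$ is connected. For $G\in V_l$, the number $\|G\|_{U_\eps}$ is continuous in $\eps$ and equals $|G(x)|$ for $\eps=0$. Moreover, $U_\eps$ is the image of a rationally convex set $\widehat U_\eps$ in the $(u,Z)$-space with $\kappa(\widehat U_\eps)\leq\kappa(x)+\eps$.
\end{lemma}
\begin{proof}
If $G\in V_l$, the terms with $l_i>l$ in \eqref{eq:norm} can be merged into one element of $V_l$. Thus $\|G\|_\eps\leq\|G\|_{\eps'}\leq\E^{l(\eps'-\eps)}\|G\|_\eps$ for $\eps'>\eps$. Applied to the powers of $G$, this proves continuity.

Consider an idempotent for $\|\cdot\|_{\eps'}$ that vanishes at $x$. It is the limit of elements $G_l\in V_l$ with $|G_l(x)|=O(\E^{-l\eps'})$, so it vanishes on $U_\eps$. Hence $U_\eps$ is the decreasing intersection of the connected components of $x$ in the sets $U_{\eps'}$, and it is connected.

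Let $\hat x$ be the point above $x$ in the $(u,Z)$-space at which $Z_0$ is a Gauss variable of radius one. Let $\widehat U$ be its polynomial hull in the fiber over $b$. Characteristic polynomials show that $\widehat U$ and $\hat x$ define the same norm on $R_\infty$. So $\kappa(\widehat U)=\kappa(\hat x)=\kappa(x)$. Now take $\widehat U_\eps=\widehat U\cap\{|h|\geq\E^{-\eps}|h(\hat x)|\}$ and apply Lemma~\ref{lem:cut}.
\end{proof}

For a subset $Y$ of $U_\eps$, we write $\hat\kappa(Y)$ for the value of $\kappa$ on its preimage in $\widehat U_\eps$. We apply Lemma~\ref{lem:cut} and (P1)--(P3) to these preimages. If $\hat y$ lies above a point $y$ of the affine space, then $\kappa(y)\leq\kappa(\hat y)$, as one sees by restricting $T_\tau$ to functions of degree zero.

\begin{lemma}\label{lem:dense}
Let $x$ be as above. Given $\eps>0$ and finitely many $P_i\in k[z]$, there is a divisorial point $y$ above $b$ with $v(y)\geq-\kappa(x)-\eps$ and $|P_i(y)|\leq\E^\eps|P_i(x)|$ for all $i$.
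\end{lemma}
\begin{proof}
Take $h=Z_0$. We first show that $U_\eps$ is a neighborhood of $x$ in the fiber. For $y\in\B$ above $b$, let $N_l(y)$ be the supremum of $|F(y)|/|F(x)|$ on $V_l$. We claim that, for $F\in V_l$ and every power $Q$ of $p$,
\begin{equation}\label{eq:frob}
|F(y)|\leq\bigl(\E^{\kappa(x)}N_{\lfloor l/Q\rfloor}(y)\bigr)^Q|F(x)|,
\end{equation}
provided that $N_{\lfloor l/Q\rfloor}(y)$ is finite.

We may assume that $F$ has coefficients in $K[u]$ and that $F(y)\neq0$. Homogenize $F$ in degree $l$, and let $0<\eta<|F(y)|$. The approximation lemma gives a function $g$ on the perfectoid unit polydisc in $(u,Z)$ with $|g^Q-F|<\max(|F|,\eta)$ everywhere. The homogeneous components of $g$ are orthogonal at the points where $Z_0$ is a Gauss variable. So the dehomogenized component $g'$ of degree $l/Q$ satisfies
$$\|g'\|_{\{y\}}^Q=|F(y)|,\qquad\|g'\|_{\{x\}}^Q\leq\max(|F(x)|,\eta).$$
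Approximate $g'$ by an element of $R_\infty$. Expand it in an orthogonal $K$-basis of a finite extension of $K$ and in the monomials with exponents in $[0,1)$. The coefficients lie in $V_{\lfloor l/Q\rfloor}$. They are extracted by the maps $T_\tau$, so each term has norm at most $\E^{\kappa(x)}\|g'\|_{\{x\}}$ at $x$. Evaluating at $y$ and letting $\eta\to0$ gives \eqref{eq:frob}.

Since $N_0=1$, the case $Q>l$ shows that $x$ is a norm on $k[z]$. Hence each $N_l$ is continuous, with $N_l(x)=1$. Fix an integer $M\geq(\kappa(x)+1)/\eps$. For $l\geq M$, choose $Q$ with $M\leq l/Q<pM$. Then \eqref{eq:frob} shows that $U_\eps$ contains all $y\in\B$ with $\log N_{pM}(y)\leq1$.

For small $\eps$ we have $U_\eps\subset\B$. The projection of $U_\eps$ to the $z_1$-line is compact and connected, and it is not a single point. It therefore contains the Shilov point of the smallest discoid containing it, together with a segment below that point. Choose a divisorial point $b(\phi,\rho)$ on this segment, close to the top. Cut by $|\phi|\leq\E^\rho$ using Lemma~\ref{lem:cut}, and apply (P2) and (P3). We obtain $x'\in U_\eps$ above $b(\phi,\rho)$ with $\kappa(x')\leq\kappa(x)+2\eps$. Repeat this for the remaining coordinates, with sufficiently small values of $\eps$, and apply Lemma~\ref{lem:wt}.
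\end{proof}

\section{Denominators of minimal weights}\label{sec:den}
\subsection{Statement}
Keep $K$, $b$ and $k$, and write $\log|k^\times|=\gamma\Z$ with $\gamma>0$. Consider a function
\begin{equation}\label{eq:Psi}
\Psi=\frac1m\log\max_i|P_i|\quad\text{such that}\quad\Psi\geq(n+1)\log\max(1,|z_1|,\dots,|z_n|)-O(1),
\end{equation}
where the $P_i\in k[z_1,\dots,z_n]$ are finitely many polynomials of degree at most $\Delta$. On the divisorial points above $b$, put $W=v-\Psi$. By (W3), $W$ is bounded above and tends to $-\infty$ at infinity. For a divisorial point $b_1$ of the $z_1$-line over $k$, let $\psi(b_1)$ be the supremum of $W$ above $b_1$.

\begin{theorem}\label{thm:den}
There is a positive integer $c$, depending only on $n$, $m$ and $\Delta$, with the following properties.
\begin{enumerate}
\item The function $W$ has a maximum, and this maximum lies in $(\gamma/c)\Z$.
\item If $n\geq1$, then $\psi$ is maximal at a point $b(\phi,\rho)$ of ramification index at most $c$ over $k$ such that, for all $s\in\Q_{\geq0}\gamma$,
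$$\psi(b(\phi,\rho+s))\leq\psi(b(\phi,\rho))-\min(s,\gamma)/c.$$
\end{enumerate}
\end{theorem}
For $n=0$ this is (W1). We assume the theorem in dimensions below $n$, for all $b$. It then suffices to prove (2).

\subsection{A slope estimate}
Let $\phi$ be a key polynomial of degree $D$. For $\rho\in\Q\gamma$ with $\rho\leq\rho_\phi$, we abbreviate $\psi(b(\phi,\rho))$ to $\psi(\rho)$.

\begin{lemma}\label{lem:slope}
There are constants $c_1=c_1(n,m,\Delta)$ and $c_2=c_2(n,m,\Delta,D)$ with the following property. Let $\rho,\rho+t\leq\rho_\phi$ lie in $\Q\gamma$, and let $\gamma_1\Z$ be the logarithmic value group of $b_1=b(\phi,\rho)$. Then
$$\psi(\rho+t)\geq\begin{cases}\psi(\rho)-c_1D^{-1/n}t&\text{if }0<t\leq\gamma_1/c_1,\\ \psi(\rho)-c_2|t|&\text{if }0<-t\leq\gamma_1/c_2.\end{cases}$$
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:den}(2) to the successive fibers. We get points $b_j=b(\phi_j,\rho_j)$ on the $z_j$-line over $k_{j-1}=\cH(b_{j-1})$ for $2\leq j\leq n$. Their ramification over $k_1$ is bounded, and $x=b_n$ satisfies $W(x)=\psi(\rho)$. Put $k_0=k$ and $k_n=\cH(x)$.

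If $t>0$, set $h=Z_0$, $g=\phi$ and $\eps=c_3D^{-1/n}t$. If $t<0$, let $h$ be the homogenization of $\phi$, and set $g=1/\phi$ and $\eps=c_3|t|$. The large constant $c_3$ will be chosen at the end; in the second case it may depend on $D$. Form the set $U_\eps$ for $x$. On all of $U_\eps$ in the first case, and on its part $\{|\phi|\leq\E^\rho\}$ in the second, we have $\Psi\leq\Psi(x)+\Delta\eps$. These sets are bounded, so we may assume that they lie in $\B$.

Suppose that $\|g\|_{U_\eps}\geq\E^{|t|}|g(x)|$. By Lemma~\ref{lem:green}, equality holds for some $\eps'\leq\eps$. By connectedness, the projection of $U_{\eps'}$ then contains $b(\phi,\rho+t)$. Now (P2), (P3) and Lemmas~\ref{lem:wt} and~\ref{lem:dense} give $\psi(\rho+t)\geq\psi(\rho)-(1+\Delta)\eps$, as required. It remains to derive a contradiction from the assumption $\|g\|_{U_\eps}<\E^{|t|}|g(x)|$.

\emph{Step 1: the fibers of $U_\eps$ are small.} Let $Y_j$ be the fiber of $U_\eps$ over $b_j$. Put $\sigma=\eps+|t|$. Implied constants will depend only on $n$, $m$ and $\Delta$. Lemma~\ref{lem:cut} and (P2) give $\hat\kappa(Y_1)\leq\kappa(x)+\sigma$. We show by induction on $j\geq2$ that $\hat\kappa(Y_j)\leq\kappa(x)+O(\sigma)$, and that $x$ has an open and closed neighborhood $Y_j'$ in $Y_{j-1}$ on which
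$$|\phi_j|\leq\E^{s_j}|\phi_j(x)|,\qquad\text{with }0<s_j=O(\sigma).$$

Let $s$ be maximal such that the projection of $Y_{j-1}$ to the $z_j$-line contains $b(\phi_j,\rho_j+s')$ for all $s'\in[0,s]$. There are numbers $s_j>s$, arbitrarily close to $s$, for which the projection misses $b(\phi_j,\rho_j+s_j)$. Then $Y_j'=Y_{j-1}\cap\{|\phi_j|<\E^{\rho_j+s_j}\}$ is open and closed. Cut it at a value $s'\in[0,s]\cap\Q\gamma$ close to $s$. Lemma~\ref{lem:cut}, (P1)--(P3) and Lemma~\ref{lem:dense} produce a divisorial point above $b(\phi_j,\rho_j+s')$ with $W\geq W(x)-O(\sigma)$.

If $c_1$ and $c_2$ are large enough compared with $c_3$, then $\sigma$ is a sufficiently small fraction of $\gamma_1$, and the choice of $b_j$ forces $s=O(\sigma)$. Cutting $Y_j'$ at $\rho_j$ and using (P2) gives the bound on $\hat\kappa(Y_j)$.

\emph{Step 2: approximation in low degree.} Put $s_1=|t|$ and $Y_1'=U_\eps$, and let $M$ be a large integer. For $j\geq2$, let $\mathcal F_j\subset k_j$ consist of the powers $\phi_j^i$ with $1\leq i\leq\eps M/s_j$. Let $\mathcal F_1\subset k_1$ consist of the products of $g^i$, for $1\leq i\leq\eps M/s_1$, with an orthogonal basis of the polynomials of degree less than $D$. By \eqref{eq:key}, each $\mathcal F_j$ is orthogonal over $k_{j-1}$.

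For $j\geq2$, the set $Y_{j-1}$ is the spectrum of $k_{j-1}[z_j,\dots,z_n]$ for the seminorm defined as in \eqref{eq:norm}, but with decompositions $\sum a_iG_i$ where $a_i\in k_{j-1}$. Multiply $F\in\mathcal F_j$ by the idempotent of $Y_j'$ and apply the spectral radius formula. For large $M$, the product has seminorm less than $\E^{2\eps M}|F(x)|$. The same holds for $j=1$. Now evaluate at $x$ and discard the terms with $l_i>(2n+1)M$. In the field $k_n$ we get
\begin{equation}\label{eq:approx}
\Bigl|F-\sum a_iG_i\Bigr|\leq\E^{-(2n-1)\eps M}|F|,\qquad|a_iG_i|\leq\E^{2\eps M}|F|,
\end{equation}
where the sum is finite, $a_i\in k_{j-1}$ and $G_i\in V_{(2n+1)M}$.

\emph{Step 3: a dimension count.} A family $(\xi_i)$ is $\alpha$-orthogonal if $|\sum a_i\xi_i|\geq\alpha\max|a_i\xi_i|$ for all scalars $a_i$. We use the following exchange property over a complete discretely valued field. Suppose that $\xi_1,\dots,\xi_r$ is $\alpha$-orthogonal, and that each $\xi_i$ is a sum of terms $a\zeta$ with $|a\zeta|\leq B|\xi_i|$, where $\zeta$ ranges over a finite set. Then this set contains an $(\alpha/B)$-orthogonal family with $r$ members.

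Indeed, let $\Pi$ be a projection of norm one onto the span of the $\xi_i$. Choose $\zeta_1,\dots,\zeta_r$ so as to maximize $|\det(\Pi\zeta_i)|/\prod|\zeta_i|$. Cramer's rule gives $\max|a_i\zeta_i|\leq(B/\alpha)|\sum a_i\Pi\zeta_i|$, which proves the property.

We now construct, by descending induction on $j$, a family $\mathcal G_j\subset V_{(n-j)(2n+1)M}$ with $\prod_{i>j}\#\mathcal F_i$ members that is $\E^{-2(n-j)\eps M}$-orthogonal over $k_j$. Take $\mathcal G_n=\{1\}$. Given $\mathcal G_j$, the products $FG$ with $F\in\mathcal F_j$ and $G\in\mathcal G_j$ have the same orthogonality constant over $k_{j-1}$. This remains true after replacing each $F$ by its approximation \eqref{eq:approx}. The exchange property then yields $\mathcal G_{j-1}$.

In particular, $\prod\#\mathcal F_j\leq\dim V_{n(2n+1)M}$. Letting $M\to\infty$, we obtain
$$D\eps^n=O\bigl((\deg h)^n\,|t|\,(\eps+|t|)^{n-1}\bigr).$$
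This is false if $c_3$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:den}}
Fix $\phi$, and rescale logarithms so that the field generated by a root of $\phi$ has logarithmic value group $\Z$. If $\rho=a/r$ in lowest terms, then $\gamma_1=1/r$ by \eqref{eq:key}. By induction,
\begin{equation}\label{eq:int}
\psi(a/r)\in\frac1{c_0r}\Z
\end{equation}
for an integer $c_0=c_0(n,m,\Delta)$. The function $\psi$ is upper semicontinuous, by the semicontinuity of $\kappa$ and Lemmas~\ref{lem:wt} and~\ref{lem:dense}.

We claim that the inequalities of Lemma~\ref{lem:slope} hold without the upper bounds on $|t|$. Farey neighbors $a/r$ and $a'/r'$ are at distance $1/rr'$. So the lemma applies to the step from $a/r$ to $a'/r'$ unless $r'<\max(c_1,c_2)$. Chains of neighbors prove the claim between consecutive fractions with such small denominators. Upper semicontinuity lets us pass to these fractions as well.

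Suppose first that $c_1D^{-1/n}<1/c_0$. Then $\psi((a+1)/r)-\psi(a/r)>-1/c_0r$, and \eqref{eq:int} shows that this difference is non-negative. Thus $\psi$ is non-decreasing up to $\rho_\phi$. By Section~\ref{ss:disc}, the supremum of $\psi$ can therefore be computed on segments where $D\leq(c_0c_1)^n$.

On those segments $\psi$ is Lipschitz, with a constant $c_2$ that now depends only on $n$, $m$ and $\Delta$. For Farey neighbors, consider
$$(r+r')\,\psi\Bigl(\frac{a+a'}{r+r'}\Bigr)-r\,\psi\Bigl(\frac ar\Bigr)-r'\,\psi\Bigl(\frac{a'}{r'}\Bigr).$$
This number lies in $c_0^{-1}\Z$ and has absolute value at most $2c_2/(r+r')$. So it vanishes when $r+r'>2c_0c_2$. It follows that $\psi$ is affine between consecutive terms of a Farey sequence of bounded order. We may assume that the sequence contains $\rho_\phi$, whose denominator is bounded. Call the corresponding points vertices.

The vertices have bounded ramification over $k$, and the values of $\psi$ at them lie in $(\gamma/c)\Z$ for a suitable $c$. Hence $\psi$ is maximal at some vertex. Take the last maximizing vertex on its path to infinity. At every later vertex, $\psi$ is smaller by at least $\gamma/c$. The first affine piece has length at most $\gamma$, and (2) follows.\qed

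\section{Base change to a maximal immediate extension}\label{sec:imm}
\subsection{Admissible fields}\label{ss:adm}
A valued field $k$ is \emph{admissible} if it is full and spherically complete, and $\red k$ is separably closed with a finite $p$-basis. Let $\beta$ be a tuple lifting such a basis. Fix a non-zero element $\pi$ of an algebraically closed subfield, with $|p|\leq|\pi|<1$.

The ring $k^\circ/\pi$ is spanned over its $p$-th powers by the monomials $\beta^\alpha$ with exponents less than $p$. To see this, fix $a\in k^\circ$. For $r\geq|\pi|$, the integral tuples $(a_\alpha)$ with $|a-\sum\beta^\alpha a_\alpha^p|\leq r$ form a polydisc or the empty set. By spherical completeness, there is a least $r\geq|\pi|$ for which such a tuple exists. Any error larger than $|\pi|$ can be decreased, so $r=|\pi|$.

It follows that a bounded derivation of $k$ is determined by its values on $\beta$. By Lemma~\ref{lem:lift}, there are bounded derivations $\partial_j\colon k\to k$ dual to $\beta$.

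For the rest of this section, $k_1$ is a field of one of the following types:
\begin{enumerate}
\item[(a)] a full, complete, algebraically closed field, with $\beta$ empty;
\item[(b)] the completed maximal unramified extension of $k(f)$, where $k$ is admissible and $f$ is a Gauss variable of radius one, which we append to $\beta$.
\end{enumerate}
The two statements about derivations also hold for $k_1$. Let $k'$ be a maximal immediate extension of $k_1$. It is admissible, with the same tuple $\beta$.

\subsection{Additive polynomials}
For a normed $k_1$-space $V$, let $\gr V$ be the reduction of $V\otimes_{k_1}k'$ for the tensor norm. Put $H=\gr(k')$. If $y\in k'$ has distance at most one from $k_1$, let $[y]\in H$ be the class of $y\otimes1-1\otimes y$. It vanishes exactly when the distance is less than one. Since $k'/k_1$ is immediate, this is the case as soon as $|y-a|\leq1$ for some $a\in k_1$.

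Recall that the principal part of an additive polynomial is the sum of its leading terms in the separate variables.

\begin{lemma}\label{lem:add}
Let $\red\ell$ be an additive polynomial over $\red k_1$ whose principal part has no non-trivial zero in $\red k_1^{\,r}$. If $\red\ell([y_1],\dots,[y_r])=0$, then $[y_i]=0$ for all $i$.
\end{lemma}
\begin{proof}
Lift $\red\ell$ term by term to $\ell=\ell_0+\ell_1$, where $\ell_0=\sum a_iY_i^{q_i}$ lifts the principal part. Fix $\eta>0$ with $|\pi|\E^\eta<1$. Subtracting elements of $k_1$, we may assume that $|y_i|^{q_i}\leq\E^\eta$. For arguments of this size, $\ell$ is additive up to errors less than one. Hence $[\ell(y)]=0$, and there is $a\in k_1$ with $|\ell(y)-a|<1$. In case (a) we have $r=1$, and $y_1$ is at distance less than one from a root of $\ell-a$.

Consider case (b). After negligible changes, there is an \'etale $k^\circ[f]$-algebra $O=k^\circ[\xi_1,\dots,\xi_s]\subset k_1^\circ$ containing the coefficients of $\ell$, such that $a$ is a polynomial in $\xi$ of Gauss norm at most $\E^\eta$. Let $Q=\max q_i$. We add terms $a_iY_i^Q$ to $\ell_0$, with $y_i=0$, so that $\red\ell_0$ becomes bijective over the fraction field of $\red O$. It then stays bijective over the separable closure $\red k_1$.

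After localizing $O$, the map $\red\ell_0\colon\red O^r\to\red O$ is onto. The ring $O/\pi$ is finite over its $Q$-th powers. By Nakayama's lemma, $\ell_0\colon O^r\to O/\pi$ is onto as well.

For each of the finitely many monomials $\mu$ in $\beta$ and $\xi$ with exponents less than $Q$, fix integral polynomials $F_{\mu i}$ in $\xi$ with $\ell_0((F_{\mu i})_i)\equiv\mu\pmod\pi$. Let $F$ be a polynomial in $\xi$ over $k$ of Gauss norm at most $\E^\eta$. Up to an error less than one, it equals $\sum\mu G_\mu^Q$, where $G_\mu$ has degree at most $(\deg F)/Q$ and Gauss norm at most $\E^{\eta/Q}$. Put $\Lambda_i(F)=\sum_\mu F_{\mu i}G_\mu^{Q/q_i}$. This polynomial has Gauss norm at most $\E^{\eta/q_i}$, and
$$|\ell_0(\Lambda(F))-F|<1,\qquad q_i\deg\Lambda_i(F)\leq\deg F+O(1).$$

Define $y^{(0)}=0$ and $y^{(j+1)}=\Lambda(a-\ell_1(y^{(j)}))$. The degree of $\ell_1$ in $Y_i$ is at most $q_i/p$, so the degrees of the $y_i^{(j)}$ stay bounded. Put
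$$\delta_j=\max_i|y_i-y_i^{(j)}|^{q_i}=|\ell_0(y-y^{(j)})|.$$
Up to an error less than one, $\ell_0(y-y^{(j+1)})$ equals $-\ell_1(y-y^{(j)})$. Thus $\delta_{j+1}\leq\max(1,\delta_j^{1/p})$. So each $y_i$ has distance at most one from a finite-dimensional $k$-subspace of $k_1$. Since $k$ is spherically complete, this distance is attained, and $[y_i]=0$.
\end{proof}

\subsection{The reduction after base change}
Finite-dimensional normed $k'$-spaces have orthonormal bases. So $\gr$ preserves dimensions and commutes with tensor products. The map $v\otimes a\mapsto v\otimes1\otimes a$ makes $H$ a Hopf algebra over $\red k_1=\red{k'}$. It also makes $\gr V$ a representation of $\mathcal U=\mathrm{Spec}\,H$, functorially for maps of norm at most one.

\begin{prop}\label{prop:aff}
Let $L$ be a valued extension of $k_1$. Then $\gr L$ has no $\mathcal U$-stable ideals other than $(0)$ and $(1)$, and it is a filtered union of polynomial rings over $\red L$. In particular, the tensor norm on $L\otimes_{k_1}k'$ is multiplicative. If the fraction field of $\gr L$ is finitely generated over $\red L$, then $\gr L$ is a polynomial ring.
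\end{prop}
\begin{proof}
A complete flag in a finite-dimensional space $V$ gives a flag in $\gr V$ with trivial quotients. Applying this to subspaces of $k'$, we see that $\mathcal U$ is pro-unipotent.

Every finite-dimensional subspace of $k'$ containing $1$ has a projection to $k_1$ of norm arbitrarily close to one. Apply such a projection to the last tensor factor. The condition defining an invariant vector then shows that $(\gr V)^{\mathcal U}=\red V$. The condition defining a primitive element of $H$ shows that every homomorphism $\mathcal U\to\Ga$ has the form $[y]$.

Let $G$ be a quotient of $\mathcal U$ of finite type. We claim that the image of any homomorphism $G\to\Ga^r$ is a vector group. If the image is a proper subgroup, it is killed by a non-zero additive polynomial. By \cite[Lemma B.1.7]{CGP}, we can apply an automorphism of $\Ga^r$ so that this polynomial satisfies the hypothesis of Lemma~\ref{lem:add} in the variables that it involves. These coordinates then vanish on $G$, and the claim follows by induction on $r$.

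Over an algebraically closed field, a proper subgroup scheme of a unipotent group is killed by a non-zero homomorphism to $\Ga$. By the claim, each such homomorphism on $G$ factors through a vector group quotient, onto which $G^0_{\mathrm{red}}$ surjects. So $G$ is smooth and connected. If $G$ were not split, it would have a non-trivial commutative $p$-torsion wound quotient \cite[B.3.2 and B.3.4]{CGP}. Such a quotient embeds in a vector group \cite[B.1.13]{CGP}, contrary to the claim. Hence $G$ is split.

A non-zero stable ideal in a stable $\red L$-subalgebra $A_0$ of $\gr L$ contains a non-zero invariant vector, and this vector is a unit. The same holds after extending scalars to an algebraic closure of $\red L$. If $A_0$ is finitely generated, then $\mathrm{Spec}\,A_0$ is therefore a homogeneous space under a split unipotent group. Such a space is an affine space \cite[Theorem 5]{Ro}.

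Finally, suppose that $A_0$ has the same fraction field as $\gr L$. For a finite-dimensional stable subspace $E$ of $\gr L$, the ideal $\{a\in A_0:aE\subset A_0\}$ is non-zero and stable. So $E\subset A_0$, and $A_0=\gr L$.
\end{proof}

\section{Local maxima of the K\"ahler seminorm}\label{sec:max}
\subsection{A relative statement}
Let $k$ be admissible, or of type (a) or (b). Let $X$ be a smooth $k$-scheme of pure dimension $n$, with a nowhere vanishing $n$-form $\omega$. We put $\|\omega\|_y=\|d\beta\wedge\omega\|_{\cH(y)}$. By Section~\ref{ss:adm}, this does not depend on how $\omega$ is lifted to an absolute form. Let $Q_i$ be finitely many regular functions without common zero, and set
$$\Theta(y)=\|\omega\|_y\big/\max_i|Q_i(y)|^{1/m}.$$

\begin{theorem}\label{thm:max}
Suppose that $\Theta$ has a positive local maximum at $x$, and that $\red\beta$ is $p$-independent in $\red\cH(x)$. Then $\red\cH(x)$ has transcendence degree $n$ over $\red k$.
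\end{theorem}

The proof is by induction on $n$. The next result supplies the function by which we cut down the dimension.

\begin{prop}\label{prop:imperf}
In the setting of Theorem~\ref{thm:max}, assume that $k$ is admissible and $n\geq1$. Put $L=\cH(x)$. Then $\red L\neq\red k\red L^p$.
\end{prop}
\begin{proof}
We have $L\neq k$ because $\|\omega\|_x>0$. As $k$ is maximal, $\red L\neq\red k$. This extension is separable and $\red k$ is separably closed. So, after shrinking $X$, there is a regular function $f$ whose residue is transcendental over $\red k$. Assume for a contradiction that $\red L=\red k\red L^p$. Then
\begin{equation}\label{eq:perf}
\red f\in\red k\red L^Q\quad\text{for every power $Q$ of $p$}.
\end{equation}

\emph{Step 1: reduction to affine space.} Shrink $X$ and add coordinates so that the following conditions hold. The scheme $X$ is defined in $\A^N$ by equations $E_1,\dots,E_r$ with an invertible maximal Jacobian minor, and $\omega=dz/dE$. The point $x$ lies in the open unit polydisc and maximizes $\Theta$ on $X_0=X^{\an}\cap\{|z|\leq1\}$.

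For small $r_0$, Hensel's lemma identifies the tube $\{|z|\leq1,\ |E|\leq r_0\}$ with the product of $X_0$ and a polydisc. Choose $a,a',a''\in k^\times$ with $|a|<r_0$, with $|z_j(x)|<|a'|<1$ for all $j$, and with $|a''|$ small. For a large integer $M$, define $\Psi$ as in \eqref{eq:Psi} by the polynomials
$$Q_ia^{mr},\quad Q_iE_l^{mr},\quad a'',\quad a''(z_j/a')^M,\quad a''(E_l/a)^M.$$
Put $W=\log\|dz\|-\Psi$. At a point of the tube above $y\in X_0$, we have $\|dz\|\leq\|\omega\|_y\prod|E_l|$, so $W\leq\log\Theta(y)$. Equality holds at the Gauss point of radius $|a|$ above $x$. Outside the tube, $W$ is very negative.

Replace $x$ by this Gauss point. We may then assume that $X=\A^N$, that $W$ has a global maximum at $x$, and that $f$ is a polynomial with transcendental residue satisfying \eqref{eq:perf}.

Let $\Delta$ bound the degrees in $\Psi$, and let $c$ be the constant of Theorem~\ref{thm:den} for $(N,m,\Delta+m\deg f)$. Fix $Q>Nc$. Write $f(x)=g_0+\sum_{i\geq1}a_ig_i^Q$ with $a_i\in k^\circ$, $g_i\in L^\circ$ and $|g_0|<1$. Fix $\eta>0$ with $\max(|g_0|,|p|)\leq\E^{-\eta}$. Finally, let $\eps>0$ be small.

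\emph{Step 2: perturbing the coefficients.} Let $K\subset k$ be a local field. Consider a finite tuple $\sigma_0$ in $k$ that includes $\beta$ and the coefficients of $f$ and $\Psi$. For another tuple $\sigma$ of the same length, we write $\beta_\sigma$, $f_\sigma$ and $\Psi_\sigma$ for the corresponding data.

We can choose $\sigma_0$, and a neighborhood $\mathcal N$ of its image in the analytic affine space over $K$, with the following property. For all tuples $\sigma$ and $\zeta$ in a valued extension $L'$ of $K$, such that $\sigma$ maps into $\mathcal N$,
\begin{equation}\label{eq:upper}
\log\|d\beta_\sigma\wedge d\zeta\|_{L'}-\Psi_\sigma(\zeta)\leq W(x)+\eps.
\end{equation}
Otherwise, take the ultraproduct of counterexamples over all pairs $(\sigma_0,\mathcal N)$, and pass to bounded elements modulo infinitesimal ones. The resulting valued field contains $k$ and inherits the bounded derivations. The tuples $\zeta$ are bounded because of the growth of $\Psi$. Their limit is a point of $\A^{N,\an}_k$ with $W\geq W(x)+\eps$, which is impossible.

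\emph{Step 3: a polydisc over a local field.} Let $\U\supset L$ be a sufficiently large algebraically closed, spherically complete field. By Lemma~\ref{lem:lift}(1), there are bounded derivations $L\to\U$ dual to $\beta$. Using them, we find $N$ bounded derivations that kill $\beta$ and compute $\|dz\|_x$ up to a factor $\E^{-\eps}$. Lemma~\ref{lem:lift}(2) gives $\Phi\colon L\to\U[[u,t]]$ with these two families as linear terms. After a change of variables, $\Phi(\beta)=\beta+u$.

Two such expansions of $k$ that agree on $\beta$ coincide, since their first differing coefficients would differ by a bounded derivation killing $\beta$. Comparing with Lemma~\ref{lem:lift} for $L=\U=k$, we get $\Phi(k)\subset k[[u]]$.

Rescale $u$ and $t$ by elements of $k$ of absolute values $\E^{-\eps}$ and $\E^{-\eta/Q}$. Then the series converge on the closed unit polydisc. By the formula for $f(x)$, the series $\Phi(f)$ is within $\E^{-\eta}$ of its restriction to $t=0$. Truncating $\Phi(\sigma_0)$ and $\Phi(z)$ gives polynomial tuples $\sigma(u)$ and $\zeta(u,t)$ that satisfy the following conditions for the Gauss norm.
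\begin{enumerate}
\item[(i)] The tuple $\sigma$ maps into $\mathcal N$, and $\beta_\sigma=\mathrm{const}+a_0u$ with $|a_0|>\E^{-2\eps}$.
\item[(ii)] $\log|\det(\partial\zeta/\partial t)|-\Psi_\sigma(\zeta)>W(x)-N\eta/Q-2\eps$.
\item[(iii)] $|f_\sigma(\zeta)-g|<\E^{\eps-\eta}$, where $g=f_\sigma(\zeta)|_{t=0}$.
\end{enumerate}

The constant term of $g$ is $f(x)$. By model completeness, we can keep this property and (i)--(iii) while taking the coefficients of $\zeta$ algebraic over $k(f(x))$. They then define a point of type $2$ on a curve over the completed algebraic closure of $k$. A general residue class of this point is an open disc, with coordinate $u_0$ say. On this disc (i)--(iii) hold, and the constant term of $g$ has non-constant reduction.

Restrict to a slightly smaller closed disc, rescale $u_0$ and truncate. Now $\zeta$ is a polynomial in $(u_0,u,t)$, conditions (i)--(iii) still hold, and so does the following one.
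\begin{enumerate}
\item[(iv)] Some monomial of $g$ involving $u_0$ has a coefficient of absolute value greater than $\E^{-\eps}$.
\end{enumerate}
The tuple $\sigma$ does not involve $u_0$. Using model completeness once more, we may take all coefficients of $\sigma$ and $\zeta$ in a finite extension $K'$ of $K$. We enlarge $K'$ so that $\log|K'^\times|=\gamma\Z$ with $0<\gamma<\eps$.

\emph{Step 4: the contradiction.} Let $b$ be the Gauss point in $(u_0,u)$ over $K'$. For $s\in\gamma\Z_{\geq0}$, let $J(s)$ be the maximum of
$$v-\Psi_\sigma-\log\max(1,\E^s|f_\sigma-g|)$$
on the divisorial points of $\A^N$ above $b$. Theorem~\ref{thm:den} gives $J(s)\in(\gamma/c)\Z$.

We claim that $J(s-\gamma)>J(s)$ when $s-\gamma\geq\eps$. Let $y$ realize $J(s)$. If $|f_\sigma-g|(y)>\E^{-s}$, the claim is clear. Otherwise, let $y_r$ be the translate of $y$ in the coordinate $u_0$ by a Gauss variable $\xi$ of radius $r\leq1$. This translation preserves $b$ and $\Psi_\sigma$. By (iv), there is a radius $r$ for which $y_r$ is divisorial and $|f_\sigma-g|(y_r)=\E^{\gamma-s}$. In particular, $y_r\neq y$.

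Apply (W1) to the two projections of the point $(y,\xi)$. This gives
$$v(y)+\log r=v(y_r)+\log\|d\xi\|^{\wt},$$
where the last weight is taken over $\cH(y_r)$. By (W3), $v(y_r)\geq v(y)$. Equality would make $\xi$ a Gauss variable over $\cH(y_r)$, and then $y=(y_r)_r=y_r$. This proves the claim.

Choose $s\in\gamma\Z$ between $\eta-2\eps$ and $\eta-\eps$. The claim and the integrality of $J$ give
$$J(s)\leq J(0)-\eta/c+O(\eps).$$
By (W4), (i) and \eqref{eq:upper}, we have $J(0)\leq W(x)+O(\eps)$. On the other hand, consider the image of the Gauss point under $(u_0,u,\zeta)$. By (W1), (ii) and (iii), it shows that $J(s)\geq W(x)-N\eta/Q-2\eps$. Letting $\eps\to0$ yields $Q\leq Nc$, contrary to the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The case $n=0$ is trivial. We prove two implications, which together give the induction.

\emph{From type (b) in dimension $n-1$ to admissible fields in dimension $n$.} By Proposition~\ref{prop:imperf}, there is a function $f$ such that $(\red\beta,\red f)$ is $p$-independent in $\red\cH(x)$. It maps $x$ to the Gauss point, and it is smooth at $x$ by Lemma~\ref{lem:lift}(1). Base change the fiber of $f$ to the field $k_1$ of type (b) built from $k(f)$, and give it the form $\omega/df$. Unramified extensions do not change $\Theta$. So the hypotheses hold at a point above $x$, and the conclusion for that point implies the conclusion for $x$.

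\emph{From admissible fields to fields $k_1$ of type (a) or (b), in the same dimension.} Scale $\omega$ so that $\|\omega\|_x=1$. Let $L\subset\cH(x)$ be the residue field of the scheme point under $x$. By Proposition~\ref{prop:aff}, the tensor norm on $L\otimes_{k_1}k'$ defines a point $x'$ of $X^{\an}_{k'}$. Its residue field is the fraction field of $\gr L$, in which $\red\beta$ is still $p$-independent.

A bounded derivation $\partial$ of $L$ extends to the bounded derivation $\partial\otimes1+\sum\partial(\beta_j)\otimes\partial_j$ of the tensor product. Hence $\Theta(x')=\Theta(x)$. Base change cannot increase $\Theta$, so $x'$ is a local maximum.

By assumption, $\red\cH(x')$ has transcendence degree $n$ over $\red k_1$, so it is finitely generated. Therefore $\gr L=\red L[\red t_1,\dots,\red t_s]$ for some $t_i\in L\otimes k'$, and $\red L/\red k_1$ is finitely generated and separable. Lift a separating transcendence basis to $g_1,\dots,g_{n-s}\in L$. We must show that $s=0$.

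The bracket $(h_1,\dots,h_n)\mapsto dh/\omega$ has norm at most one at $x$. It thus induces a $\mathcal U$-equivariant alternating multiderivation on $\gr L$. Its values generate the ideal $(\red J)$, where $J=dg\wedge dt/\omega$. Lemma~\ref{lem:lift}(1) gives $|J(x')|=1$. So this stable ideal is the unit ideal, and $\red J\in\red L^\times$.

Let $k_2\subset\cH(x')$ be the unramified extension of the closure of $k'(g)$ with residue field $\red L$. By the stability theorem, $\cH(x')$ is the completion of $k_2(t)$ for the Gauss norm. On the fiber of $g$ over $k_2$, the \'etale map $t$ is therefore a local isomorphism at the point defined by $x'$ \cite[Theorem 3.4.1]{Be2}.

For small $\eps>0$, the Gauss point of radius $\E^\eps$ in $t$ thus defines a point $y$ near $x'$. The function $J$, and each $Q_i$ that is non-zero at $x$, satisfies at $x'$ an inequality $|h-a|<|a|$ with $a\in k_2$. So these functions keep their absolute values at $y$. By Lemma~\ref{lem:lift}(1), $\|dg\wedge dt\|_y\geq\E^{s\eps}$. Hence $\Theta(y)\geq\E^{s\eps}\Theta(x')$, and $s=0$.
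\end{proof}

\subsection{Algebraically closed ground fields}
A Krull valuation on a function field over a valued field is \emph{Abhyankar} if its relative rational rank and its residual transcendence degree add up to the transcendence degree.

\begin{cor}\label{cor:abh}
Let $k$ be $C$, or $\Fbar$ with the trivial absolute value. Let $\theta$ be a pluricanonical form on a smooth $k$-variety $X$, and let $x\in X^{\an}$ satisfy $\|\theta\|_x>0$.
\begin{enumerate}
\item If $\|\theta\|$ has a local maximum at $x$, then $x$ is Abhyankar.
\item In any case, there is an Abhyankar point $y$ with $\|\theta\|_y\geq\|\theta\|_x$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $X$ is affine, with trivial canonical bundle, and that $\theta$ has no zeros. Let $k_1$ be a completed algebraic closure of a Gauss extension of $k$ with value group $\R_{>0}$. It is of type (a).

The tensor norm on $\cH(x)\otimes_kk_1$ is multiplicative because $k$ is algebraically closed \cite[Corollaire 3.14]{Po}. It defines a point $x_1$ above $x$. Bounded derivations extend $k_1$-linearly, so $\|\theta\|_{x_1}=\|\theta\|_x$. The field $\cH(x_1)$ is a completed algebraic extension of the corresponding Gauss extension of $\cH(x)$. So $x_1$ is Abhyankar if and only if $x$ is. Now (1) follows from Theorem~\ref{thm:max}.

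For (2), choose generators $g_i$ of $\cO(X)$ and numbers $r_i>|g_i(x)|$. Consider the function $\|\theta\|/\max(1,\max_i|g_i|/r_i)^M$ on the compact set $\{|g_i|\leq2r_i\}$. For large $M$, it attains its maximum at a point $y$ with $|g_i(y)|<2r_i$ for all $i$. The argument for (1) applies to this function, and shows that $y$ is Abhyankar.
\end{proof}

\section{Lebesgue measures on skeleta}\label{sec:skel}
We return to the setting of the introduction, and write $S=S(X,\theta)$. By Corollary~\ref{cor:abh}, all points of $S$ are Abhyankar. For the moment, we define $d$ to be the largest relative rational rank of a point of $S$.

\subsection{Abhyankar valuations}
Let $F$ be the function field of a component of $X_{K^a}$. We consider additive Krull valuations $\nu$ on $F$ that extend the valuation $-\log_q|\cdot|$ of $K^a$.

If $\nu$ is Abhyankar, it has an \emph{adapted basis} $f=(f_1,\dots,f_n)$. This means that $\nu(f_1),\dots,\nu(f_s)$ form a basis of $\nu(F^\times)/\Q$, and that the residues of $f_{s+1},\dots,f_n$ form a separating transcendence basis over $\Fbar$. By \cite[Theorem 3.4]{KK} and the discussion following it, $F$ lies in the absolute inertia field of $K^a(f)$, and the extension of valuation rings is local-\'etale. So we can write $F=K^a(f,z)$, where the minimal polynomial $P$ of $z$ satisfies
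\begin{equation}\label{eq:etale}
\nu(z)\geq0,\qquad\nu(a)\geq0\text{ for each coefficient $a$ of $P$},\qquad\nu(P'(z))=0.
\end{equation}

For any separating transcendence basis $f$, we put $u_f=\theta/(d\log f)^{\otimes m}$. If $f$ is adapted, the derivations $f_i\partial/\partial f_i$ do not decrease $\nu$. For real $\nu$, this gives $\|\theta\|_\nu=q^{-\nu(u_f)/m}$.

\begin{lemma}\label{lem:pert}
The number $w$ is rational. If $\nu$ is Abhyankar with adapted basis $f$, then $\nu(u_f)\geq mw$. In the case of equality, $s\leq d$.
\end{lemma}
\begin{proof}
Write $u_f=af_1^{i_1}\cdots f_s^{i_s}u'$, with $a\in K^a$ and $u'$ a unit. Express $u'$ as a quotient of two polynomials in $z$ that have integral coefficients in $K^a(f)$ and non-zero residues. Consider the numerators and denominators of these coefficients and of those of $P$. Their dominant terms are determined by finitely many strict rational affine inequalities in $\nu(f_1),\dots,\nu(f_s)$.

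These inequalities define a non-empty open subset of $\R^s$. A point of this subset whose coordinates are linearly independent modulo $\Q$ defines a real monomial valuation on $K^a(f)$. For this valuation, all the coefficients above have the same residues as for $\nu$. By Hensel's lemma, it extends to a valuation $\nu'$ on $F$ with adapted basis $f$, for which $u'$ is a unit. So
$$\nu(a)+\sum i_j\nu'(f_j)=\nu'(u_f)\geq mw.$$

If $\nu\in S$, the left side is minimal at an interior point of the open set. Then all $i_j$ vanish and $mw=\nu(a)\in\Q$. In general, if $\nu(u_f)<mw$, we can add this inequality to the list and get a contradiction. If $\nu(u_f)=mw$, then all $i_j$ vanish, so $\nu'\in S$ and $s\leq d$.
\end{proof}

From now on we divide $\theta$ by a constant in a finite extension of $K$, so that $w=0$. We call an Abhyankar valuation \emph{critical} if $\nu(u_f)=0$ for an adapted basis $f$.

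\subsection{Cells}
\begin{prop}\label{prop:cell}
For every Krull valuation $\nu$, there are a separating transcendence basis $f$ and integers $s\leq d$ and $c>0$ such that
\begin{equation}\label{eq:cell}
|\nu(f_i)|\leq c\quad(i\leq s),\qquad|\nu(f_i)|\leq c\,\nu(u_f)\quad(i>s),
\end{equation}
and such that one of the following conditions holds:
\begin{enumerate}
\item[(I)] $\nu(u_f)=0$, and $F=K^a(f,z)$ for an element $z$ satisfying \eqref{eq:etale};
\item[(II)] $\nu(u_f)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu_1$ be the coarsening of $\nu$ of rank one. Suppose that $\nu_1(u_f)>0$ for some $f$. Then every value of $\nu$ is bounded by a multiple of $\nu(u_f)$, and (II) holds with $s=0$.

This happens when $\nu_1$ is trivial on $K^a$. Indeed, $X$ is proper, so $\nu_1$ has a center on $X_{K^a}$, and we can take \'etale coordinates $f$ there with $f_1$ vanishing at the center. By \eqref{eq:inf}, it also happens when $\nu_1$ defines a point outside $S$.

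In the remaining case $\nu_1$ is critical, and every value of $\nu$ is bounded by an integer. Let $\nu'$ be the finest critical coarsening of $\nu$, with adapted basis $f$ and relative rational rank $s$. Then $s\leq d$ by Lemma~\ref{lem:pert}. If $\nu'=\nu$, we have (I).

Otherwise $\nu$ induces a non-trivial valuation on the residue field $E$ of $\nu'$, which is finitely generated over $\Fbar$. Let $\bar\nu$ be its coarsening of rank one. Define the residue form
$$\bar\theta=\bar u_f\,(d\log\bar f_{s+1}\wedge\dots\wedge d\log\bar f_n)^{\otimes m}.$$
Let $g$ lift a separating transcendence basis $\bar g$ of $E$, and put $f'=(f_1,\dots,f_s,g)$. The derivations $f_i\partial/\partial f_i$ descend to $E$. Hence $u_{f'}$ is a unit for $\nu'$, with residue $\bar\theta/(d\log\bar g)^{\otimes m}$.

Compose $\nu'$ with a real Abhyankar valuation on $E$, and take $\bar g$ adapted to the latter. Lemma~\ref{lem:pert} shows that $\|\bar\theta\|\leq1$ at this valuation, with equality only if the composite is critical. By Corollary~\ref{cor:abh}(2), $\|\bar\theta\|\leq1$ at every real valuation on $E$. By Corollary~\ref{cor:abh}(1) and the choice of $\nu'$, we get $\|\bar\theta\|_{\bar\nu}<1$.

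By \eqref{eq:inf}, we can choose $\bar g$ with $\bar\nu(\bar u_{f'})>0$. Then $\nu(u_{f'})>0$, and its multiples bound the value of $\nu$ on every unit of $\nu'$. So $f'$ satisfies \eqref{eq:cell} and (II).
\end{proof}

The conditions in Proposition~\ref{prop:cell} are finitely many inequalities between values of rational functions. The space of all $\nu$ is compact for the constructible topology. So finitely many of these systems of conditions cover it.

Do this for all components of $X_{K^a}$. Choose a dense open subscheme $X^\circ$ on which all the non-zero functions involved are units, each $f$ is \'etale, and each $(f,z)$ is an open immersion into $\{P=0\}$. Each system defines a semialgebraic subset of $X^\circ$, which we call a \emph{cell} of type (I) or (II). The cells cover $X^\circ$ over every valued field, since any point can be composed with a valuation of $F$ centered at it. They are defined over a finite extension $K_0$ of $K$.

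\subsection{The skeleton}
\begin{theorem}\label{thm:skel}
The set $S$ is a compact rational polyhedron of dimension $d$, with a canonical piecewise integral affine structure. After enlarging $K_0$, it is fixed pointwise by $\mathrm{Aut}(K^a/K_0)$.
\end{theorem}
\begin{proof}
By \eqref{eq:inf}, $S$ does not meet any cell of type (II). If $x$ lies in a cell $Y$ of type (I), then $\cH(x)$ is unramified over $\cH(f(x))$. Hence $\|\theta\|_x$ is the seminorm of the invariant volume form of the torus at $f(x)$. Writing $\Sigma\cong\R^n$ for the set of monomial points, we get
\begin{equation}\label{eq:SY}
S\cap Y=f^{-1}(\Sigma)\cap Y.
\end{equation}

We now apply \cite[Th\'eor\`eme 5.1]{Du} to a compact analytic domain in $X^\circ$ containing $S$. This theorem states that a finite union of sets $f^{-1}(\Sigma)$ is canonically a rational piecewise linear space, on which valuations of invertible functions are piecewise affine. Each $f$ is a piecewise immersion of $f^{-1}(\Sigma)$ into $\Sigma$, and the union is unchanged by base change beyond a suitable finite extension. By \eqref{eq:SY}, the compact set $S$ is a finite union of relatively open rational polytopes in this space. Its dimension is the largest rational rank of its points.

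On $S\cap Y$, the value groups are generated by $\Q$ and the values of the $f_i$. So the integral affine structure pulled back from $\Sigma$ is the one defined by the valuations of all rational functions. In particular, it does not depend on the cell.
\end{proof}

Let $\lambda_S$ be the $d$-dimensional integral Lebesgue measure on $S$. On a $d$-dimensional polytope in $S\cap Y$, embedded in $\Sigma$ by $f$, it gives covolume one to the lattice of vectors in $\Z^n$ parallel to the polytope. For $d=0$ it is the counting measure. Its image on $X^{\an}$ is the measure $\lambda$ of the Main Theorem. We enlarge $K_0$ so that the affine span of each of these finitely many polytopes meets $e(K_0/K)^{-1}\Z^n$.

\section{Convergence of non-archimedean pluricanonical measures}\label{sec:conv}
Let $K'\supset K_0$. Put $e=e(K'/K)$, and let $q'$ be the cardinality of the residue field of $K'$. Our normalization of $\theta$ has multiplied its measure by $q^{w[K':K]}$. Thus $\mu_{K'}$ is now the image of $e^{-d}|\theta|$, where $|\theta|$ denotes the measure on $X(K')$.

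\begin{theorem}\label{thm:conv}
For every semialgebraic set $A$ defined over $K_0$,
$$e^{-d}\int_{A(K')}|\theta|=\lambda_S(A\cap S)+O_A\bigl(e^{-1}+q'^{-1/\max(2,m)}\bigr).$$
Consequently, $\mu_{K'}$ converges weakly to $\lambda$ as $K'\supset K_0$ varies with $e\to\infty$ and $q'\to\infty$.
\end{theorem}
\begin{proof}
The complement of $X^\circ$ has measure zero. By additivity, we may assume that $A$ lies in one cell $Y$. We write $\nu$ for the valuation of $K'$, whose value group is $e^{-1}\Z$. For each $r\in e^{-1}\Z^n$, the set of points of the torus with valuation $r$ has invariant measure at most one.

Suppose that $Y$ has type (II). On the part where $\nu(u_f)=i/e$, with $i\geq1$, we have $|\theta|=q'^{-i/m}|d\log f|$. By \eqref{eq:cell}, the vector $\nu(f)$ takes $O(e^di^n)$ values there. The fibers of $f$ have bounded cardinality. Hence
$$\int_{A(K')}|\theta|=O\Bigl(e^d\sum_{i\geq1}i^nq'^{-i/m}\Bigr)=O(e^dq'^{-1/m}).$$
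Since $A\cap S$ is empty, this is the required estimate.

Suppose now that $Y$ has type (I). Then $|\theta|=|d\log f|$ on $Y$, and \eqref{eq:cell} allows $O(e^d)$ values $r\in e^{-1}\Z^n$ for $\nu(f)$. For such an $r$, let $\eta_r\in\Sigma$ be the corresponding monomial point. Let $N(r)$ be the number of points of $A\cap S$ above $\eta_r$. We claim that, uniformly in $r$ and $K'$,
\begin{equation}\label{eq:fiber}
\int_{A(K')\cap\{\nu(f)=r\}}|\theta|=N(r)+O(q'^{-1/2}).
\end{equation}

Choose $a\in(K'^\times)^n$ of valuation $r$, and write $f=at$. We may discard all $t$ whose residue lies on a hypersurface of bounded degree, because they contribute $O(1/q')$. After this, any bounded collection of polynomials in $t$ of bounded degree has the same absolute values at $t$ as at the Gauss point. If some coefficient of $P$ is not integral at $\eta_r$, then $N(r)=0$ and no points remain, so \eqref{eq:fiber} holds.

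Otherwise, $P$ has a reduction $\red P\in\mathbb F_{q'}(\red t)[Z]$ of bounded degree. Consider the monic irreducible factors $\red P_j$ of $\red P$ over $\Fbar(\red t)$ that do not divide $\red P'$. By Hensel's lemma, they correspond bijectively to the points $x_j$ above $\eta_r$ at which $|P'(z)|=1$. Lift each factor to a polynomial $P_j$ over $K^a(t)$ of bounded degree.

Count the geometric points of $A$ above $at$ at which $|P_j(t,z)|<1$. This number is a definable function of $t$, of $a$ and of the coefficients of $P_j$. By quantifier elimination, it equals its value at the Gauss point whenever $\red t$ avoids a hypersurface of bounded degree. That value is $\deg_Z\red P_j$ if $x_j\in A$, and zero otherwise.

We also discard the zeros of the resultants of the $\red P_j$ with $\red P'$. For the remaining $t$, the points of $A$ above $at$ correspond to the roots of the polynomials $\red P_j(\red t,Z)$ with $x_j\in A$. By Hensel's lemma, such a point is $K'$-rational if and only if its root lies in $\mathbb F_{q'}$.

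By \eqref{eq:SY}, there are $N(r)$ indices $j$ with $x_j\in A$. By Theorem~\ref{thm:skel}, these points are Galois invariant. So the corresponding geometrically irreducible hypersurfaces $\{\red P_j=0\}$ are defined over $\mathbb F_{q'}$. Their degrees are bounded, and the Lang--Weil estimates~\cite{LW} give $q'^n(1+O(q'^{-1/2}))$ rational points on each. Every residue class of $t$ has measure $q'^{-n}$. This proves \eqref{eq:fiber}.

The set $A\cap S$ is a finite disjoint union of relatively open rational polytopes, each embedded in $\Sigma$ by $f$. The span of each $d$-dimensional one meets $e^{-1}\Z^n$. Counting lattice points gives
$$\sum_rN(r)=e^d\lambda_S(A\cap S)+O(e^{d-1}).$$
Summing \eqref{eq:fiber} over $r$ now proves the first assertion.

Every point of the compact space $X^{\an}$ has a basis of semialgebraic neighborhoods. So continuous functions on $X^{\an}$ are uniform limits of semialgebraic step functions. The total masses of the $\mu_{K'}$ are bounded by the first assertion, and weak convergence follows.
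\end{proof}

Together with Lemma~\ref{lem:pert} and Theorem~\ref{thm:skel}, this proves the Main Theorem.

\section{Further questions}
The extension $K_0/K$ can be wildly ramified. Theorem~\ref{thm:conv} then says nothing about the limit over tame extensions, which is treated in~\cite{JN} for varieties with a strict normal crossings model. To remove that assumption by the present method, one would need an analog of Proposition~\ref{prop:cell} for the weight function over the tame closure of $K$.

Our construction of the cells uses compactness, so it gives no bound for the degree of $K_0$ or for the number of faces of $S(X,\theta)$. Theorem~\ref{thm:den} suggests that both can be bounded explicitly in terms of the degrees of equations for $X$ and $\theta$.

\begin{thebibliography}{CGP}
\bibitem[APZ]{APZ} V.~Alexandru, N.~Popescu and A.~Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. 28 (1988).
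\bibitem[Be1]{Be1} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[Be2]{Be2} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
\bibitem[BJ]{BJ} S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).
\bibitem[Ca]{Ca} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, arXiv:1711.03002.
\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[Du]{Du} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012); arXiv:1203.6498.
\bibitem[GR]{GR} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
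\bibitem[He]{He} T.~He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, arXiv:2407.14488.
\bibitem[HK]{HK} E.~Hrushovski and D.~Kazhdan, \emph{Integration in valued fields}, in Progr. Math. 253, Birkh\"auser, 2006.
\bibitem[JN]{JN} M.~Jonsson and J.~Nicaise, \emph{Convergence of $p$-adic pluricanonical measures to Lebesgue measures on skeleta in Berkovich spaces}, arXiv:1905.02646.
\bibitem[KT]{KT} K.~Kedlaya and P.~Tynan, \emph{Detecting integral polyhedral functions}, Confluentes Math. 1 (2009).
\bibitem[KK]{KK} H.~Knaf and F.-V.~Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem[Ku]{Ku} F.-V.~Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic 66 (2001).
\bibitem[LW]{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954).
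\bibitem[MN]{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
\bibitem[Po]{Po} J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013).
\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. 61 (1963).
\bibitem[Sch]{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).
\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.
\bibitem[Te]{Te} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016; arXiv:1410.3079.
\end{thebibliography}

\end{document}
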